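\documentclass[a4paper, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ext}[1]{\stackrel{#1}{\dashrightarrow}}

\title[Exactness of the Auslander-Reiten translation]{A short proof of the exactness of the Auslander-Reiten translation}
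\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G70, 18G80.}
\keywords{Auslander-Reiten-Serre duality, extriangulated category, exact functor, trace.}

\begin{document}

\begin{abstract}
	Let $(\tau,\eta)$ be a right Auslander-Reiten-Serre duality on an Ext-finite extriangulated category with enough projectives and enough injectives. He and Pan proved that $\tau$ is an exact functor for suitable relative structures, provided that the category is weakly idempotent complete and that its projectives and injectives are functorially finite. We give a short proof from the axioms and the long exact sequences, which needs neither of these two conditions. We also give short proofs of their theorems on induced dualities and on the invariance of the Auslander-Reiten formula.
\end{abstract}

\maketitle

\section{Introduction}

The Auslander-Reiten translation is a basic tool in representation theory, and the Serre functor is its counterpart for triangulated categories. Iyama, Nakaoka and Palu \cite{INP} treated the two together, using the extriangulated categories of \cite{NP}. Let $R$ be a commutative artin ring and $(\cC,\bE,\fs)$ be an $R$-linear Ext-finite extriangulated category. A right Auslander-Reiten-Serre (ARS) duality consists of a functor $\tau:\uC\to\oC$ from the stable category to the costable category and natural isomorphisms $\eta_{A,B}:\uC(A,B)\simeq\bD\bE(B,\tau A)$. Fix such a pair $(\tau,\eta)$. He and Pan \cite{HP} recently proved two main theorems about it, and the purpose of this paper is to simplify their proofs. The first one concerns relative theories.

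\begin{thm}[Theorem \ref{induced}]\label{intro1}
	For each closed subfunctor $\bF\subseteq\bE$, the pair $(\tau,\eta)$ descends along the canonical projections to a right ARS duality $(\tau_{\bF},\eta^{\bF})$ on $(\cC,\bF,\fs|_{\bF})$.
\end{thm}

The second one is our main concern. It extends the theorem of Bondal and Kapranov \cite{BK} that Serre functors are exact. In \cite[Theorem 1.2]{HP} it is proved under the further assumptions that $\cC$ is weakly idempotent complete and that $\cQ$ and $\cJ$ are functorially finite.

\begin{thm}[Theorem \ref{exactness}]\label{intro2}
	Suppose $\cC$ has enough projectives $\cQ$ and enough injectives $\cJ$. Give $\uC$ and $\oC$ the extriangulated structures induced by the relative theories $\bE^{\cQ}$ and $\bE_{\cJ}$. Then there is a natural isomorphism $\phi:\underline{\bE^{\cQ}}\Rightarrow\overline{\bE_{\cJ}}\circ(\tau^{\rm op}\times\tau)$ for which
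	\[(\tau,\phi):(\uC,\underline{\bE^{\cQ}},\underline{\fs|_{\bE^{\cQ}}})\longrightarrow(\oC,\overline{\bE_{\cJ}},\overline{\fs|_{\bE_{\cJ}}})\]
	is a fully faithful exact functor.
\end{thm}

The proof in \cite{HP} runs as follows. To construct $\phi$, it applies Theorem \ref{intro1} to both relative theories, and uses approximations to identify the injectives of one with the projectives of the other. Given an exangle $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$, it shows that $\tau(b)$ is a deflation by means of \cite[Proposition 2.7]{K}, and completes $\tau(b)$ to an exangle. It then compares the first term of this exangle with $\tau A$, and \cite[Theorem 4.1]{INP} shows that the comparison morphism is invertible.

We make two changes. First, the source and the target of $\phi_{C,A}$ are visibly dual to one and the same quotient of $\cC(A,\tau C)$. This gives $\phi$ without Theorem \ref{intro1} and without approximations. Second, we do not complete any morphism to an exangle. We realize the extension $\phi(\delta)$, which is always possible, and compare the \emph{middle} term with $\tau B$. No morphism has to be recognized as a deflation, and invertibility comes from the definition of $\oC$. The whole argument consists of Lemmas \ref{pairing}, \ref{zigzag}, \ref{phi} and Proposition \ref{middle}. These four statements do not even require enough projectives or injectives.

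One idea is kept from the earlier proofs: a morphism into $\tau B$ is obtained by extending a linear form prescribed on two submodules. For Serre functors this is the method of Van den Bergh \cite[Theorem A.4.4]{Bo} and Huybrechts \cite[Proposition 1.46]{Huy}; see also \cite[Proposition 2.7]{C}. He and Pan adapted it to extriangulated categories by means of ${\rm (ET4)^{op}}$, and we use that axiom for the same purpose.

Finally, our definition of $\phi$ gives at once the generalization \cite[Theorem 1.3]{HP} of a result of Hubery \cite{H}, again without the two extra assumptions.

\begin{thm}[Theorem \ref{invariance}]
	In the situation of Theorem \ref{intro2}, the form $\{-,-\}:\bE(C,A)\times\oC(A,\tau C)\to J$ defined by $\eta$ satisfies $\{\delta,f\}=\{\phi(\delta),\tau(f)\}$ for all $\delta\in\bE^{\cQ}(C,A)$ and $f:A\to\tau C$.
\end{thm}

Section 2 fixes notation and states the results that we quote. In Section 3 we set up two perfect pairings and prove Theorem \ref{intro1}. Theorem \ref{intro2} is proved in Section 4, and Section 5 contains the invariance and two examples.

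\section{Preliminaries}

Throughout, $R$ is a commutative artin ring and $(\cC,\bE,\fs)$ is an $R$-linear extriangulated category in the sense of \cite[Definition 2.12]{NP}.

\subsection{Extriangulated categories}

As in \cite{INP}, we write the action of morphisms on extensions as a product. For $\delta\in\bE(C,A)$, $u:A\to A'$ and $w:C'\to C$, put
\[u\delta:=u_{*}\delta\in\bE(C,A'),\qquad \delta w:=w^{*}\delta\in\bE(C',A).\]
These products are associative and bilinear. If $\fs(\delta)=[A\xrightarrow{a}B\xrightarrow{b}C]$, we call $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$ an \emph{exangle}. The brackets denote the class of the sequence up to isomorphisms of the middle term which commute with the two morphisms. We use the following axiom and the following part of another; see \cite[Definition 2.12, Remark 2.22]{NP}.

\begin{enumerate}
	\item[(ET3)] Let $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$ and $A'\xrightarrow{a'}B'\xrightarrow{b'}C'\ext{\delta'}$ be exangles. If $u:A\to A'$ and $v:B\to B'$ satisfy $va=a'u$, then some $w:C\to C'$ satisfies $wb=b'v$ and $u\delta=\delta'w$.
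	\item[${\rm (ET4)^{op}}$] Let $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$ be an exangle and $\rho\in\bE(B,A')$. Then there are an exangle $A'\xrightarrow{d}Y\xrightarrow{e}A\ext{\rho a}$ and an extension $\theta\in\bE(C,Y)$ with $e\theta=\delta$ and $\theta b=d\rho$.
\end{enumerate}

\begin{lem}[{\cite[Corollary 3.12]{NP}}]\label{les}
	An exangle $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$ and an object $Z$ give exact sequences
	\begin{gather*}
		\cC(C,Z)\xrightarrow{\cdot b}\cC(B,Z)\xrightarrow{\cdot a}\cC(A,Z)\xrightarrow{\cdot\delta}\bE(C,Z)\xrightarrow{\cdot b}\bE(B,Z)\xrightarrow{\cdot a}\bE(A,Z),\\
		\cC(Z,A)\xrightarrow{a\cdot}\cC(Z,B)\xrightarrow{b\cdot}\cC(Z,C)\xrightarrow{\delta\cdot}\bE(Z,A)\xrightarrow{a\cdot}\bE(Z,B)\xrightarrow{b\cdot}\bE(Z,C).
	\end{gather*}
	In particular $ba=0$, $a\delta=0$ and $\delta b=0$.
\end{lem}

\subsection{Exact functors}

Following \cite[Definition 2.32]{BS}, an \emph{exact functor} from $(\cC,\bE,\fs)$ to $(\cC',\bE',\fs')$ consists of an $R$-linear functor $F$ and a natural transformation $\phi:\bE\Rightarrow\bE'\circ(F^{\rm op}\times F)$ such that $F$ sends every sequence realizing $\delta$ to a sequence realizing $\phi(\delta)$. Functors preserve equivalence of sequences, so it is enough to check one realization of each $\delta$.

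\subsection{Relative theories}\label{relative}

The facts in this subsection serve only to define the categories in the theorems. An $R$-bilinear subfunctor $\bF\subseteq\bE$ is \emph{closed} if $(\cC,\bF,\fs|_{\bF})$ is extriangulated. By \cite[Proposition 3.19]{HLN}, a full subcategory $\cD$ determines closed subfunctors
\begin{align*}
	\bE^{\cD}(C,A)&=\{\delta\in\bE(C,A)\mid u\delta=0\text{ for all }u:A\to D\text{ with }D\in\cD\},\\
	\bE_{\cD}(C,A)&=\{\delta\in\bE(C,A)\mid \delta w=0\text{ for all }w:D\to C\text{ with }D\in\cD\}.
\end{align*}
The objects of $\cD$ are injective for $\bE^{\cD}$ and projective for $\bE_{\cD}$.

Let $[\cD]$ be the ideal of morphisms factoring through a full additive subcategory $\cD$. If the objects of $\cD$ are projective and injective in an extriangulated category, then the quotient by $[\cD]$ is extriangulated \cite[Proposition 3.30]{NP}. It has the same extension groups, and an extension is realized by the image of a sequence realizing it in the original category.

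\subsection{Auslander-Reiten-Serre duality}

For a subfunctor $\bF\subseteq\bE$, let $\cP_{\bF}$ and $\cI_{\bF}$ be the ideals of morphisms $f$ with $\bF(f,-)=0$ and with $\bF(-,f)=0$, respectively. Put
\[\cP:=\cP_{\bE},\qquad \cI:=\cI_{\bE},\qquad \uC:=\cC/\cP,\qquad \oC:=\cC/\cI.\]
Thus $\delta w$ depends only on the class of $w$ in $\uC$, and $u\delta$ only on the class of $u$ in $\oC$. We denote a morphism and its classes by the same letter. If $\cC$ has enough projectives $\cQ$, then $\cP=[\cQ]$: by Lemma \ref{les}, a morphism in $\cP$ factors through every deflation onto its target. Dually, $\cI=[\cJ]$ if $\cC$ has enough injectives $\cJ$.

Let $J$ be the minimal injective cogenerator of ${\rm mod}\,R$ and $\bD={\rm Hom}_{R}(-,J)$. We say that $\cC$ is \emph{Ext-finite} if every $\bE(C,A)$ is a finitely generated $R$-module. A bilinear form $M\times N\to J$ is \emph{perfect} if $M,N$ are finitely generated and the induced maps $M\to\bD N$ and $N\to\bD M$ are bijective. If $N$ is finitely generated and both maps are injective, then the form is perfect, because $\bD$ preserves length.

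\begin{defn}[{\cite[Definition 3.4]{INP}}]
	A \emph{right ARS duality} $(\tau,\eta)$ consists of an $R$-linear functor $\tau:\uC\to\oC$ and $R$-linear isomorphisms $\eta_{A,B}:\uC(A,B)\simeq\bD\bE(B,\tau A)$, natural in $A$ and $B$.
\end{defn}

For a morphism $f$ of $\cC$, we write $\tau(f)$ for any morphism of $\cC$ representing the image of $f$ under $\tau$.

\section{Traces and induced dualities}

In this section $\cC$ is Ext-finite and $(\tau,\eta)$ is a right ARS duality on it. As for Serre functors \cite[Section I.1]{RV}, the duality is determined by the \emph{traces} $\eta_{A}:=\eta_{A,A}(1_{A}):\bE(A,\tau A)\to J$. Indeed, naturality in each of the two variables gives
\begin{equation}\label{trace}
	\eta_{A,B}(f)(\rho)=\eta_{A}(\rho f)=\eta_{B}(\tau(f)\rho)\qquad\text{for }f:A\to B,\ \rho\in\bE(B,\tau A).
\end{equation}
Hence we have a perfect form
\begin{equation}\label{P1}
	\bE(B,\tau A)\times\uC(A,B)\to J,\qquad(\rho,f)\mapsto\eta_{A}(\rho f).
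\end{equation}
There is a second one. The next lemma is known (\cite[Lemma 3.1]{HP}, \cite[Remark 3.5]{INP}), and we include a condensed form of the argument of \cite{HP}.

\begin{lem}\label{pairing}
	The functor $\tau$ is fully faithful, and the following form is perfect:
	\begin{equation}\label{P2}
		\oC(B,\tau A)\times\bE(A,B)\to J,\qquad(g,\delta)\mapsto\eta_{A}(g\delta).
	\end{equation}
\end{lem}
\begin{proof}
	If $g\notin\cI$, then $g\alpha\neq0$ for some $\alpha\in\bE(Z,B)$. By \eqref{P1}, $\eta_{A}(g\alpha f)\neq0$ for some $f:A\to Z$. So $g$ pairs nontrivially with $\alpha f$.

	Let $B\to Y\xrightarrow{e}A\ext{\delta}$ be an exangle with $\delta\neq0$, and choose $\lambda\in\bD\bE(A,B)$ with $\lambda(\delta)\neq0$. By \eqref{P1}, there is $\rho\in\bE(A,\tau A)$ with $\eta_{A}(\rho f)=\lambda(\delta f)$ for all $f:A\to A$. Since $\delta e=0$, we get $\eta_{A}(\rho ek)=0$ for all $k:A\to Y$, that is, $\rho e=0$. Hence $\rho=g\delta$ for some $g:B\to\tau A$ by Lemma \ref{les}, and $\eta_{A}(g\delta)=\lambda(\delta)\neq0$. So \eqref{P2} is perfect.

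	By \eqref{trace}, the composite of $\tau:\uC(A,B)\to\oC(\tau A,\tau B)$ with the isomorphism $\oC(\tau A,\tau B)\simeq\bD\bE(B,\tau A)$ from \eqref{P2} is $\eta_{A,B}$. Hence $\tau$ is fully faithful.
\end{proof}

The following theorem is \cite[Theorem 1.1]{HP}. It is not used in Section 4.

\begin{thm}\label{induced}
	Let $\iota:\bF\hookrightarrow\bE$ be a closed subfunctor, and let $\pi:\uC\to\cC/\cP_{\bF}$ and $\pi':\oC\to\cC/\cI_{\bF}$ be the projections. Then $(\cC,\bF,\fs|_{\bF})$ has a right ARS duality $(\tau_{\bF},\eta^{\bF})$ such that
	\[\tau_{\bF}\circ\pi=\pi'\circ\tau\qquad\text{and}\qquad\eta^{\bF}_{A,B}\circ\pi=\bD(\iota)\circ\eta_{A,B}\quad\text{for all }A,B\in\cC.\]
\end{thm}
\begin{proof}
	Let $f:A\to B$. By \eqref{P2}, $f\in\cP_{\bF}$ if and only if $\eta_{A}(g\beta f)=0$ for all $Z$, $\beta\in\bF(B,Z)$ and $g:Z\to\tau A$. By \eqref{P1}, $\tau(f)\in\cI_{\bF}$ if and only if $\eta_{B}(\tau(f)\alpha k)=0$ for all $Z$, $\alpha\in\bF(Z,\tau A)$ and $k:B\to Z$. Both $g\beta$ and $\alpha k$ range exactly over $\bF(B,\tau A)$. So \eqref{trace} gives
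	\[f\in\cP_{\bF}\iff\eta_{A,B}(f)\text{ vanishes on }\bF(B,\tau A)\iff\tau(f)\in\cI_{\bF}.\]
	Thus $\tau$ induces a functor $\tau_{\bF}:\cC/\cP_{\bF}\to\cC/\cI_{\bF}$. Moreover the natural surjection $\bD(\iota)\circ\eta_{A,B}$ has the same kernel as $\pi$, so it induces the required natural isomorphism $\eta^{\bF}_{A,B}$.
\end{proof}

\section{Exactness of the translation}

We keep the setting of Section 3. Nothing more is assumed until Theorem \ref{exactness}. The first lemma holds in any extriangulated category. It replaces the axiom (TR3) for rotated triangles; compare part (6) of the proof of \cite[Theorem 4.2]{HP}.

\begin{lem}\label{zigzag}
	Let $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$ and $A'\xrightarrow{x}X\xrightarrow{y}C'\ext{\varepsilon}$ be exangles. If $\rho\in\bE(B,A')$ and $\sigma\in\bE(C,X)$ satisfy $x\rho=\sigma b$, then there is $f:A\to C'$ with $\rho a=\varepsilon f$ and $y\sigma=f\delta$.
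\end{lem}
\begin{proof}
	By ${\rm (ET4)^{op}}$, take an exangle $A'\xrightarrow{d}Y\xrightarrow{e}A\ext{\rho a}$ and $\theta\in\bE(C,Y)$ with $e\theta=\delta$ and $\theta b=d\rho$. We apply Lemma \ref{les} twice. As $x\rho a=\sigma ba=0$, we have $x=cd$ for some $c:Y\to X$. As $(\sigma-c\theta)b=x\rho-cd\rho=0$, we have $\sigma-c\theta=k\delta=ke\theta$ for some $k:A\to X$. Since $ed=0$, we may replace $c$ by $c+ke$ and so arrange that $x=cd$ and $\sigma=c\theta$. Now (ET3), applied to $1_{A'}$ and $c$, gives $f:A\to C'$ with $fe=yc$ and $\rho a=\varepsilon f$. Finally $y\sigma=yc\theta=fe\theta=f\delta$.
\end{proof}

Define subfunctors of $\bE$ by
\begin{align*}
	\bE^{\cP}(C,A)&=\{\delta\in\bE(C,A)\mid p\delta=0\text{ for all }p\in\cP\text{ with source }A\},\\
	\bE_{\cI}(C,A)&=\{\delta\in\bE(C,A)\mid \delta i=0\text{ for all }i\in\cI\text{ with target }C\}.
\end{align*}
By construction, $\bE^{\cP}$ is a bifunctor on $\uC$ and $\bE_{\cI}$ is a bifunctor on $\oC$.

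\begin{lem}\label{phi}
	There is a unique natural isomorphism $\phi:\bE^{\cP}(C,A)\to\bE_{\cI}(\tau C,\tau A)$ such that
	\begin{equation}\label{defphi}
		\eta_{A}(\phi(\delta)f)=\eta_{C}(f\delta)\qquad\text{for all }\delta\in\bE^{\cP}(C,A)\text{ and }f:A\to\tau C.
	\end{equation}
\end{lem}
\begin{proof}
	By \eqref{P2}, the elements $\delta\in\bE(C,A)$ correspond bijectively to the linear forms $f\mapsto\eta_{C}(f\delta)$ on $\cC(A,\tau C)$ which vanish on $\cI$. For $p:A\to Z$, we have $p\delta=0$ if and only if $\eta_{C}(gp\delta)=0$ for all $g:Z\to\tau C$. So $\delta$ lies in $\bE^{\cP}$ exactly when its form vanishes on $\cP$ as well.

	By \eqref{P1}, the elements $\varepsilon\in\bE(\tau C,\tau A)$ correspond bijectively to the linear forms $f\mapsto\eta_{A}(\varepsilon f)$ on $\cC(A,\tau C)$ which vanish on $\cP$. For $i:Z\to\tau C$, we have $\varepsilon i=0$ if and only if $\eta_{A}(\varepsilon ik)=0$ for all $k:A\to Z$. So $\varepsilon$ lies in $\bE_{\cI}$ exactly when its form vanishes on $\cI$ as well.

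	Both modules are therefore the dual of $(\cC/(\cP+\cI))(A,\tau C)$, and \eqref{defphi} defines an isomorphism. For $u:A\to A'$, $w:C'\to C$ and $f:A'\to\tau C'$, the identities \eqref{trace} and \eqref{defphi} give
	\[\eta_{A'}(\tau(u)\phi(\delta)\tau(w)f)=\eta_{A}(\phi(\delta)\tau(w)fu)=\eta_{C}(\tau(w)fu\delta)=\eta_{C'}(fu\delta w).\]
	Hence $\tau(u)\phi(\delta)\tau(w)=\phi(u\delta w)$, which is naturality.
\end{proof}

\begin{prop}\label{middle}
	Let $A\xrightarrow{a}B\xrightarrow{b}C\ext{\delta}$ be an exangle with $\delta\in\bE^{\cP}(C,A)$. Put $\varepsilon:=\phi(\delta)$, and take an exangle $\tau A\xrightarrow{x}X\xrightarrow{y}\tau C\ext{\varepsilon}$. Then there is an isomorphism $h$ in $\oC$ which makes the following diagram commute in $\oC$.
	\[\begin{tikzcd}
		\tau A \arrow[r,"x"] \arrow[d,equal] & X \arrow[r,"y"] \arrow[d,"h"] & \tau C \arrow[d,equal] \\
		\tau A \arrow[r,"\tau(a)"] & \tau B \arrow[r,"\tau(b)"] & \tau C
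	\end{tikzcd}\]
\end{prop}
\begin{proof}
	(1) We construct $h$. If $\rho\in\bE(B,\tau A)$ and $\sigma\in\bE(C,X)$ satisfy $x\rho=\sigma b$, then Lemma \ref{zigzag} and \eqref{defphi} give
	\[\eta_{A}(\rho a)=\eta_{A}(\varepsilon f)=\eta_{C}(f\delta)=\eta_{C}(y\sigma)\]
	for some $f:A\to\tau C$. Hence the rules $x\rho\mapsto\eta_{A}(\rho a)$ and $\sigma b\mapsto\eta_{C}(y\sigma)$ define a linear form on the submodule $x\,\bE(B,\tau A)+\bE(C,X)\,b$ of $\bE(B,X)$. Since $J$ is injective, it extends to $\bE(B,X)$. By \eqref{P2}, the extension is $\omega\mapsto\eta_{B}(h\omega)$ for some $h:X\to\tau B$. For all $\rho$ and $\sigma$ we then have, by \eqref{trace},
	\[\eta_{B}(hx\rho)=\eta_{A}(\rho a)=\eta_{B}(\tau(a)\rho),\qquad\eta_{C}(\tau(b)h\sigma)=\eta_{B}(h\sigma b)=\eta_{C}(y\sigma).\]
	So $hx=\tau(a)$ and $\tau(b)h=y$ in $\oC$, by \eqref{P2}.

	(2) Let $Z\in\cC$. Since $\delta\in\bE^{\cP}$, Lemma \ref{les} gives an exact sequence
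	\[\uC(B,Z)\xrightarrow{\cdot a}\uC(A,Z)\xrightarrow{\cdot\delta}\bE(C,Z)\xrightarrow{\cdot b}\bE(B,Z)\xrightarrow{\cdot a}\bE(A,Z).\]
	Dualizing it by \eqref{P1} and \eqref{P2}, we obtain an exact sequence
	\begin{equation}\label{dual}
		\oC(Z,\tau A)\xrightarrow{\tau(a)\cdot}\oC(Z,\tau B)\xrightarrow{\tau(b)\cdot}\oC(Z,\tau C)\xrightarrow{\varepsilon\cdot}\bE(Z,\tau A)\xrightarrow{\tau(a)\cdot}\bE(Z,\tau B).
	\end{equation}
	Here the third map is identified by \eqref{defphi}, which gives $\eta_{C}(gk\delta)=\eta_{A}(\varepsilon gk)$ for $k:A\to Z$ and $g:Z\to\tau C$. The other three maps are identified by \eqref{trace}.

	(3) We show that $h$ has a right inverse in $\oC$. Take $Z=\tau B$ in \eqref{dual}. Then $\varepsilon\tau(b)=0$, so $\tau(b)=ys$ for some $s:\tau B\to X$ by Lemma \ref{les}. In $\oC$ we have $\tau(b)(1-hs)=\tau(b)-ys=0$. Hence $1-hs=\tau(a)u=hxu$ for some $u:\tau B\to\tau A$ by \eqref{dual}, and $r:=s+xu$ satisfies $hr=1$ in $\oC$.

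	(4) We show that $r$ is also a left inverse. Suppose $\omega\in\bE(Z,X)$ satisfies $h\omega=0$. Then $y\omega=\tau(b)h\omega=0$, so $\omega=x\rho$ for some $\rho\in\bE(Z,\tau A)$ by Lemma \ref{les}. Next $\tau(a)\rho=h\omega=0$, so $\rho=\varepsilon g$ for some $g$ by \eqref{dual}. Thus $\omega=x\varepsilon g=0$, and $h$ acts injectively on $\bE(-,X)$. Since $h(1-rh)=0$ in $\oC$, it follows that $\bE(-,1-rh)=0$. By the definition of $\oC$, this says that $rh=1$ in $\oC$.
\end{proof}

Now suppose $\cC$ has enough projectives $\cQ$ and enough injectives $\cJ$. The objects of $\cQ$ are projective and injective in $(\cC,\bE^{\cQ},\fs|_{\bE^{\cQ}})$, and those of $\cJ$ are so in $(\cC,\bE_{\cJ},\fs|_{\bE_{\cJ}})$. By Subsection \ref{relative}, the quotients by $[\cQ]=\cP$ and $[\cJ]=\cI$ are extriangulated categories, which we denote by $(\uC,\underline{\bE^{\cQ}},\underline{\fs|_{\bE^{\cQ}}})$ and $(\oC,\overline{\bE_{\cJ}},\overline{\fs|_{\bE_{\cJ}}})$.

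\begin{thm}\label{exactness}
	Suppose $\cC$ has enough projectives $\cQ$ and enough injectives $\cJ$. Then $\phi$ is a natural isomorphism $\underline{\bE^{\cQ}}\Rightarrow\overline{\bE_{\cJ}}\circ(\tau^{\rm op}\times\tau)$, and
	\[(\tau,\phi):(\uC,\underline{\bE^{\cQ}},\underline{\fs|_{\bE^{\cQ}}})\longrightarrow(\oC,\overline{\bE_{\cJ}},\overline{\fs|_{\bE_{\cJ}}})\]
	is a fully faithful exact functor.
\end{thm}
\begin{proof}
	From $\cP=[\cQ]$ and $\cI=[\cJ]$ we get $\bE^{\cP}=\bE^{\cQ}$ and $\bE_{\cI}=\bE_{\cJ}$. So the first assertion is Lemma \ref{phi}, and $\tau$ is fully faithful by Lemma \ref{pairing}. For $\delta\in\bE^{\cQ}(C,A)$, choose exangles as in Proposition \ref{middle}. Then $A\xrightarrow{a}B\xrightarrow{b}C$ realizes $\delta$ in $\uC$, and that proposition gives
	\[\overline{\fs|_{\bE_{\cJ}}}(\phi(\delta))=[\tau A\xrightarrow{x}X\xrightarrow{y}\tau C]=[\tau A\xrightarrow{\tau(a)}\tau B\xrightarrow{\tau(b)}\tau C]\]
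	in $\oC$. Hence $(\tau,\phi)$ is exact.
\end{proof}

\begin{rem}
	Under the assumptions of \cite[Theorem 4.2]{HP}, the isomorphism constructed there also satisfies \eqref{defphi}, as noted in the proof of \cite[Claim 4.3]{HP}. It therefore coincides with ours.
\end{rem}

\section{Applications and examples}

In this section $\cC$ is Ext-finite and $(\tau,\eta)$ is a right ARS duality on it.

\subsection{Invariance}

For $\delta\in\bE(C,A)$ and $f:A\to\tau C$, write $\{\delta,f\}:=\eta_{C}(f\delta)$ for the perfect form \eqref{P2}. Recall that $\bE^{\cP}=\bE^{\cQ}$ when $\cC$ has enough projectives $\cQ$. So the next statement contains \cite[Theorem 1.3]{HP}.

\begin{thm}\label{invariance}
	We have $\{\delta,f\}=\{\phi(\delta),\tau(f)\}$ for all $\delta\in\bE^{\cP}(C,A)$ and $f:A\to\tau C$.
\end{thm}
\begin{proof}
	By \eqref{defphi} and \eqref{trace}, $\eta_{C}(f\delta)=\eta_{A}(\phi(\delta)f)=\eta_{\tau C}(\tau(f)\phi(\delta))$.
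\end{proof}

\subsection{Examples}

The first example is the classical case. The second shows that Theorem \ref{exactness} applies to categories not covered by \cite[Theorem 4.2]{HP}.

\begin{exam}
	Let $\cC$ be a Hom-finite triangulated category with a right Serre functor $S$, and let $\bE(C,A)=\cC(C,A[1])$. Then $\cC$ has enough projectives and injectives, with $\cQ=\cJ=0$, and $\tau=[-1]\circ S$ gives a right ARS duality. Theorem \ref{exactness} says that $\tau$ is exact, which recovers the exactness of Serre functors \cite{BK}.
\end{exam}

\begin{exam}
	Let $\Lambda$ be a finite dimensional algebra over a field, having a one-dimensional module $L$. The modules of dimension different from $1$ form an extension-closed subcategory $\cC$ of ${\rm mod}\,\Lambda$. Adding two copies of $\Lambda$ to a projective cover, or of $\bD\Lambda$ to an injective envelope, shows that $\cC$ has enough projectives and enough injectives. Its stable and costable categories are full subcategories of those of ${\rm mod}\,\Lambda$. So the Auslander-Reiten formula gives a right ARS duality with $\tau M=\bD{\rm Tr}\,M\oplus(\bD\Lambda)^{2}$, and Theorem \ref{exactness} applies. But $\cC$ is not weakly idempotent complete, since a retraction $L^{3}\to L^{2}$ has no kernel in $\cC$.
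\end{exam}

\end{document}
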